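\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{{\bf H}}
\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\rs}{\overline{\bf C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\dist}{\operatorname{dist}}

\title{Limit sets and strong limits of Kleinian groups in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Do the limit set of a finitely generated Kleinian group and its Hausdorff
dimension vary continuously under strong convergence? McMullen
\cite{mcmullen} showed that they do, in every hyperbolic space $\HH^n$, when
the limit group is geometrically finite and its limit set has dimension at
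least $(n-1)/2$. Geometrically infinite limits are well understood for $n=3$.
For $n\ge 4$ their case has, to our knowledge, remained open.

We prove that both continuity statements fail for every $n\ge4$. We first find
a type-preserving, strongly convergent sequence of geometrically finite genus
two surface groups in $\HH^4$ whose limit sets converge, but whose Hausdorff
dimensions and critical exponents drop in the limit (see Theorem
\ref{dimension}). The bottom of the spectrum of the Laplacian jumps as well
(see Corollary \ref{spectrum}). We then find a strongly continuous circle of
purely loxodromic groups in $\HH^4$, with non-empty domains of discontinuity,
on which the limit set is discontinuous at a dense set of parameters (see
Theorem \ref{limitsets}). For $n\ge6$, the Hausdorff dimension is not even
lower semicontinuous (see Theorem \ref{semicontinuity}).

All of this is in contrast with dimension three. There, convergence of limit
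sets under strong convergence was studied by J\o rgensen and Marden \cite{jm}
and by Kerckhoff and Thurston \cite{kt}. It was proved for type-preserving
sequences whose limit has non-empty domain of discontinuity by Anderson and
Canary \cite{ac}, and in general by Evans (see \cite{mjseries}). Bishop and
Jones \cite{bj} proved that Hausdorff dimension is lower semicontinuous under
algebraic convergence. Canary and Taylor \cite{ct} proved that it is strongly
continuous away from handlebodies, and that the bottom of the spectrum is
strongly continuous (see also McMullen \cite{mcmullen} and Matsuzaki
\cite{matsuzaki}).

The use of fiber subgroups to produce unexpected groups in $\HH^4$ goes back to
Kapovich and Potyagailo \cite{kp}; see \cite{kapovich} for a survey. Our second
construction is closest to that of Potyagailo \cite{potyagailo}, who bends a
fibered $3$-manifold group until a parabolic appears in the fiber. We need the
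parabolic to lie outside the fiber. Free products of a distorted group and a
cyclic group also occur in the examples without Cannon--Thurston maps of Baker
and Riley \cite{br} and Dular \cite{dular}.

\section{Preliminaries}

We fix notation, state the results we quote, and prove the general lemmas on
which both constructions rest.

\subsection{Convergence of Kleinian groups}

A {\em Kleinian group} is a discrete group $\Gamma$ of isometries of $\HH^n$.
It acts on $S^{n-1}=\RR^{n-1}\cup\{\infty\}$, with limit set $\Lambda(\Gamma)$
and domain of discontinuity $\Omega(\Gamma)$. For a finitely generated group
$G$, let $\DD_n(G)$ be the set of discrete, faithful representations of $G$
into ${\rm Isom}(\HH^n)$. We write $\Lambda(\rho)$ for $\Lambda(\rho(G))$, and
similarly for other invariants.

A sequence $\{\rho_j\}$ converges {\em algebraically} to $\rho$ if
$\rho_j(w)\to\rho(w)$ for all $w\in G$. It converges {\em strongly} if, in
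addition, every accumulation point of every sequence $\{\rho_j(w_j)\}$ lies in
$\rho(G)$. It is {\em type-preserving} if $\rho$ and all the $\rho_j$ send the
same elements to parabolics. Closed subsets of the sphere are given the
Hausdorff topology. Loxodromic fixed points are dense in a non-elementary limit
set, so under algebraic convergence each point of $\Lambda(\rho)$ is a limit of
points of $\Lambda(\rho_j)$.

\begin{theorem}\label{three}
Let $G$ be torsion-free and non-abelian, and let discrete, faithful
representations $\rho_j:G\to{\rm PSL}_2(\CC)$ converge algebraically to $\rho$.
\begin{enumerate}
\item {\rm (Theorem 3.1 in Anderson and Canary \cite{ac})} If the sequence is
type-preserving and $\Omega(\rho)\neq\emptyset$, then
$\Lambda(\rho_j)\to\Lambda(\rho)$.
\item {\rm (Thurston; Theorem 9.2 in Canary \cite{canary})} If
$\HH^3/\rho(G)$ is topologically tame and $\Lambda(\rho)=\rs$, then the
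convergence is strong.
\item {\rm (Lemma 3.6 in J\o rgensen and Marden \cite{jm})} If
$\rho_j(w_j)\to\rho(w)$, then $w_j=w$ for all large $j$.
\end{enumerate}
\end{theorem}

\subsection{Critical exponents}

The {\em critical exponent} $\delta(\Gamma)$ is the exponent of convergence of
the Poincar\'e series $\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}$. We write
$\dim$ for Hausdorff dimension.

\begin{theorem}\label{exponent}
Let $\Gamma$ be a non-elementary Kleinian group acting on $\HH^n$.
\begin{enumerate}
\item {\rm (\cite{bj}, \cite{paulin}, \cite{sullivan84}, \cite{tukia})} We have
$\delta(\Gamma)\le\dim\Lambda(\Gamma)$. If $\Gamma$ is geometrically finite,
then equality holds, and $\delta(\Gamma)<n-1$ unless
$\Omega(\Gamma)=\emptyset$.
\item {\rm (Roblin \cite{roblin})} A normal subgroup of $\Gamma$ with amenable
quotient has critical exponent $\delta(\Gamma)$.
\item {\rm (Dal'bo, Otal and Peign\'e \cite{dop})} If the Poincar\'e series of a
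subgroup $\Gamma'$ diverges at $\delta(\Gamma')$ and
$\Lambda(\Gamma')\ne\Lambda(\Gamma)$, then $\delta(\Gamma')<\delta(\Gamma)$.
\item {\rm (Sullivan \cite{sullivan79})} The least dimension of a
$\Gamma$-conformal probability measure on $S^{n-1}$ is $\delta(\Gamma)$.
\end{enumerate}
\end{theorem}

Suppose that $\rho_j\to\rho$ algebraically in $\DD_n(G)$, with non-elementary
images. A weak limit of conformal measures for the groups $\rho_j(G)$ is
conformal for $\rho(G)$. Part 4 therefore gives the familiar inequality
\begin{equation}\label{lsc}
\delta(\rho)\le\liminf\delta(\rho_j).
\end{equation}

\subsection{Cusps and punctured torus groups}

Let $g$ be a M\"obius transformation which does not fix $\infty$. Set
$u_g=g^{-1}(\infty)$ and $v_g=g(\infty)$, and let $r_g$ be the square of the
radius of the isometric sphere of $g$. Then
\begin{equation}\label{formula}
|g(x)-v_g|=\frac{r_g}{|x-u_g|},\qquad
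|g(x)-g(x')|=\frac{r_g\,|x-x'|}{|x-u_g|\,|x'-u_g|}.
\end{equation}
These formulas also hold for the Poincar\'e extensions of $g$ to higher
dimensions.

A Kleinian group with a finite-sided convex fundamental polyhedron is
geometrically finite, and a geometrically finite group $A$ has finitely many
cusps. If $\infty$ is a parabolic fixed point of $A$, then its stabilizer $P$
acts by Euclidean isometries, cocompactly on $\Lambda(A)-\{\infty\}$, and some
horoball at $\infty$ is precisely invariant under $P$ (see Bowditch
\cite{bowditch}). Note that $v_g$ and $r_g$ depend only on the coset $gP$.

\begin{lemma}\label{cuspsum}
In this situation, the numbers $r_g$ with $g\in A-P$ are bounded. If
$s>\delta(A)$, then the sum of $r_g^s$ over the cosets $gP\ne P$ with
$v_g\in Q$ is bounded independently of the unit cube $Q$.
\end{lemma}

\begin{proof}
The element $g$ takes the horoball of height $\eta$ at $\infty$ to a ball of
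diameter $r_g/\eta$, which gives the first claim. Multiplying by elements of
$P$ on both sides, we may assume that $v_g$ and $u_g$ lie in a bounded set
independent of $Q$. By (\ref{formula}), the point $g(o)$ then lies in a bounded
part of the upper half-space, at height comparable to $r_g$. Thus the sum is at
most a constant times the Poincar\'e series.
\end{proof}

Let $F$ be the free group of rank two and let $c$ be the commutator of a basis.
A {\em punctured torus group} is a discrete, faithful representation
$F\to{\rm PSL}_2(\CC)$ taking $c$ to a parabolic. It has two end invariants in
the closed disc $\overline{\bf D}$ which compactifies Teichm\"uller space.

\begin{theorem}[Minsky \cite{minsky}]\label{minsky}
End invariants give a bijection from the conjugacy classes of punctured torus
groups to $\overline{\bf D}\times\overline{\bf D}$ minus the diagonal of
$\partial{\bf D}\times\partial{\bf D}$. Its inverse is continuous.
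\end{theorem}

Two interior invariants give a quasifuchsian group. One interior and one
irrational invariant give a singly degenerate group, whose domain of
discontinuity uniformizes a punctured torus. The two fixed points of an Anosov
mapping class give the fiber group of its hyperbolic mapping torus. In these
three cases, the only parabolics are the conjugates of powers of $c$.

\subsection{Combinations of Kleinian groups}

We use the following form of Klein--Maskit combination. Let $G=G_1*_CG_2$.
Choose representatives, called {\em letters}, for the non-trivial left cosets
of $C$ in $G_1$ and in $G_2$. Each $w\in G$ is uniquely a product
$a_1\cdots a_m w_0$, where $w_0\in C$ and the $a_i$ are letters from
alternating factors.

A {\em ping-pong system} for a representation $\rho$ of $G$ consists of an open
round ball $V\subset S^{n-1}$ and a compact set $Z(a)$ for each letter $a$,
with the following properties.
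\begin{enumerate}
\item[(P1)] $V$ is disjoint from every $Z(a)$, and from $\rho(w_0)V$ for
$1\ne w_0\in C$.
\item[(P2)] $\rho(aw_0)V\subset Z(a)$ for $w_0\in C$, and
$\rho(a)Z(a')\subset Z(a)$ when $a$ and $a'$ lie in different factors.
\item[(P3)] For each infinite alternating sequence of letters, the nested sets
$\rho(a_1\cdots a_{i-1})Z(a_i)$ intersect in a single point.
\end{enumerate}
We call the points in (P3) {\em residual}. By (P2), $\rho(w)V\subset Z(a)$
whenever $w$ begins with $a$. Hence $V$ is disjoint from all its translates, so
$\rho$ is discrete and faithful and $V\subset\Omega(\rho)$. Residual points are
accumulation points of these translates, and so lie in $\Lambda(\rho)$.

\begin{lemma}\label{strong}
Let $\rho_j\to\rho$ algebraically, with $\rho_j=\rho$ on $C$. Suppose that
$\rho_j$ and $\rho$ have ping-pong systems $(V,Z_j)$ and $(V,Z)$, and that
$Z_j(a)\to Z(a)$ for each letter $a$. Suppose also that a closed, nowhere dense
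set $L$ contains all accumulation points of the following sequences of sets:
\begin{enumerate}
\item[(i)] $\rho(w_i)V$, where the $w_i$ are distinct elements of $C$;
\item[(ii)] $Z_{j_i}(a_i)$, where $j_i\to\infty$ and the $a_i$ are distinct
letters.
\end{enumerate}
Then $\rho_j\to\rho$ strongly. Moreover, each accumulation point of a sequence
$x_j\in\Lambda(\rho_j)$ is residual for $\rho$ or lies in $\rho(G)L$.
\end{lemma}

\begin{proof}
Let $\{w_j\}$ be a sequence in $G$. Reading the words from the left and using a
diagonal argument, we find a subsequence of one of three kinds.
\begin{enumerate}
\item[(a)] The element $w_j$ is constant.
\item[(b)] We have $w_j=ww_j'$ for a fixed $w$, where the $w'_j$ are distinct
elements of $C$ or begin with distinct letters.
\item[(c)] For each $i$, the $i$-th letter of $w_j$ eventually exists and is
constant.
\end{enumerate}
In case (b), the sets $\rho_j(w_j)V$ accumulate only in $\rho(w)L$. In case
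(c), they accumulate only in $\rho(a_1\cdots a_{i-1})Z(a_i)$ for every $i$,
where the $a_i$ are the eventual letters. Hence they converge to a residual
point.

If $\rho_j(w_j)$ converges to an isometry $\gamma$, these sets accumulate on
the open set $\gamma V$. So case (a) holds, and $\gamma\in\rho(G)$. This proves
strong convergence.

Now suppose that $x_j\in\Lambda(\rho_j)$ and $x_j\to x$. Fix $x_0\in V$ and
choose $w_j$ with $\rho_j(w_j)x_0\to x$. For each fixed $w$, the point $x_j$
lies outside $\rho_j(w)V$, so $x\notin\rho(w)V$. This excludes case (a), and
the other two cases give the conclusion.
\end{proof}

For a constant sequence, the lemma describes $\Lambda(\rho)$ itself. The next
lemma bounds the size of the residual part. We suppress $\rho$ from the
notation.

\begin{lemma}\label{cover}
Consider a ping-pong system in which each letter $a$ of $G_2$ is a similarity,
of ratio $|a'|$. Suppose that no letter $g$ of $G_1$ fixes $\infty$, and that
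$Z(g)$ is a ball whose radius is a fixed multiple of $r_g$. Partition the
letters of $G_1$ into classes $Q$, let $X_Q=\bigcup_{g\in Q}Z(g)$, and set
\[
E=\sup_Q\sum_{g\in Q}r_g^s,\qquad
D=\sup_g\sum_a\sum_Q\left(\frac{|a'|}{\dist(u_g,aX_Q)^2}\right)^s .
\]
If $DE<1$, then the set of residual points has dimension at most $s$.
\end{lemma}

\begin{proof}
For each $Q$, sum the $s$-th powers of the diameters of the sets
$g_1a_1\cdots g_{i-1}a_{i-1}Z(g_i)$ with $g_1\in Q$, and let $S_i$ be the
supremum of these sums. Then $S_1$ is finite. Each such set lies in $X_Q$. By
(\ref{formula}), applying $ga$ multiplies its diameter by at most
$r_g|a'|/\dist(u_g,aX_Q)^2$. Hence $S_{i+1}\le DE\,S_i$, and $S_i\to0$. So the
residual points whose first letter lies in $Q$ have zero $s$-dimensional
Hausdorff measure. Countably many translates of such sets cover all the
residual points.
\end{proof}

\section{The main results}

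We begin with the discontinuity of Hausdorff dimension.

\begin{theorem}\label{dimension}
Let $\pi$ be the fundamental group of the closed orientable surface of genus
two. There is a number $\delta_0>2$ with the following property. For each
$s\in(2,\delta_0)$, there is a type-preserving sequence of geometrically finite
representations $\rho_j\in\DD_4(\pi)$ converging strongly to some
$\rho\in\DD_4(\pi)$, such that $\Omega(\rho)\ne\emptyset$,
$\Lambda(\rho_j)\to\Lambda(\rho)$, and
\[
\delta(\rho)\le\dim\Lambda(\rho)\le s<\delta_0\le
\liminf\delta(\rho_j)=\liminf\dim\Lambda(\rho_j).
\]
\end{theorem}

By Sullivan \cite{sullivan87}, the bottom of the spectrum of a hyperbolic
$4$-manifold is $\lambda_0=\delta(3-\delta)$ if $\delta\ge3/2$, and is $9/4$
otherwise. So the theorem has the following consequence.

\begin{corollary}\label{spectrum}
For these representations,
$\limsup\lambda_0(\HH^4/\rho_j(\pi))<\lambda_0(\HH^4/\rho(\pi))$.
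\end{corollary}

\begin{proof}[Proof of Theorem \ref{dimension}]
Write points of $\RR^3$ as $(z,t)$, where $z=x+iy$. Let ${\rm PSL}_2(\CC)$ act
on $S^3$ by Poincar\'e extension, preserving the sphere
$\rs=\{t=0\}\cup\{\infty\}$, and set $p(z,t)=(z+1,t)$.

In Step 1, we adjoin to a group containing $p$ the reflection in a plane which
is far from its limit set. In Step 2, we show that for a fiber group and a
horizontal plane, the resulting dimension exceeds $2$ and tends to $2$ as the
plane rises. In Step 3, we approximate the fiber group by quasifuchsian groups.
Their limit sets lie in strips, so the plane can be tilted to be high above the
origin and low above the distant edge of the strip.

\medskip\noindent{\bf Step 1:} We construct the combination.

\begin{lemma}\label{mirror}
Let $\Gamma\subset{\rm PSL}_2(\CC)$ be a torsion-free, non-elementary Kleinian
group containing $p$, and let $P$ be the stabilizer of $\infty$. Let
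$H\subset\RR^3$ be a closed, $P$-invariant half-space at distance at least $2$
from $\Lambda(\Gamma)\cap\CC$, and let $\sigma$ be the reflection in
$\partial H$. Let $V\subset\{t>1\}$ be a ball disjoint from $H$ and from its
other $P$-translates. Then $V$ and the sets
\[
Z(\sigma)=H\cup\{\infty\},\qquad Z(g)=\overline B(v_g,r_g)\quad(g\in\Gamma-P)
\]
form a ping-pong system for $\Gamma*_P(P\times\langle\sigma\rangle)$. Every
element which is not conjugate into a factor is loxodromic. If $\Gamma$ is a
quasifuchsian punctured torus group with commutator $p$, then
$\langle\Gamma,\sigma\rangle$ is geometrically finite.
\end{lemma}

A suitable $V$ always exists: take a small ball centered at height $3/2$ above
a limit point.

\begin{proof}
Shimizu's lemma gives $r_g\le1$, and $u_g,v_g\in\Lambda(\Gamma)$. So $Z(g)$
misses both $V$ and $H$. This gives (P1), and shows that $\sigma$ maps $Z(g)$
into $H$. It also maps $PV$ into $H$. Every point of $H\cup PV$ is at distance
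at least $1$ from $u_g$, so $g$ maps this set into $Z(g)$ by (\ref{formula}).
This gives (P2).

Since $\dist(u_g,H)\ge2$, the map $g\sigma:Z(g')\to Z(g)$ is $1/4$-Lipschitz
for all $g,g'\in\Gamma-P$, and (P3) follows. An element not conjugate into a
factor is conjugate to a product $g_1\sigma\cdots g_m\sigma$. This product
contracts $Z(g_1)$ into itself, so it has an attracting fixed point and is
loxodromic.

A quasifuchsian punctured torus group has a finite-sided Ford polyhedron (see
\cite{aswy}). Its extension to $\HH^4$ is bounded by the hyperplanes
$x=\pm1/2$ and by finitely many isometric hemispheres. Let
$\widehat H\subset\HH^4$ be the half-space over $H$. Its boundary is orthogonal
to the first two sides and disjoint from the others, and $\widehat H/P$ embeds
in $\HH^4/\Gamma$. Deleting the interior of $\widehat H/P$ and making its
boundary a mirror gives a complete orbifold with group
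$\langle\Gamma,\sigma\rangle$. So the Ford polyhedron, with the interior of
$\widehat H$ removed, is a finite-sided convex fundamental polyhedron for this
group.
\end{proof}

\noindent{\bf Step 2:} Let $\psi$ be an automorphism of $F$ which fixes $c$ and
induces an Anosov mapping class. Label its fixed points
$\lambda_\pm\in\partial{\bf D}$ so that repeated precomposition with $\psi$
moves interior end invariants to $\lambda_+$.

Fix $X\in{\bf D}$, and let $\alpha'$ be the punctured torus group with
invariants $(\lambda_-,X)$. The puncture of $X$ gives a disc in
$\Omega(\alpha')$ invariant under $\alpha'(c)$. After conjugating, and
replacing $c$ by $c^{-1}$ if necessary, we may assume that
\[
\alpha'(c)=p,\qquad \Lambda(\alpha')\cap\CC\subset\{y\le-1\}.
\]

Let $\alpha$ have invariants $(\lambda_-,\lambda_+)$, with $\alpha(c)=p$. Then
$\Gamma=\alpha(F)$ is the fiber group of a lattice $\widehat\Gamma$, so it is
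topologically tame and $\Lambda(\Gamma)=\rs$. Since $\psi$ fixes $c$, we have
$\widehat\Gamma=\Gamma\widehat P$, where $\widehat P$ is the group of
translations in $\widehat\Gamma$. For $h\ge3$, let $\sigma_h$ be the reflection
in the plane $t=h$, and set $\Gamma_h=\langle\Gamma,\sigma_h\rangle$.

\begin{proposition}\label{heights}
The number $\delta_0=\delta(\Gamma_3)$ is greater than $2$. For each $s>2$, we
have $\dim\Lambda(\Gamma_h)\le s$ for all large $h$.
\end{proposition}

\begin{proof}
By Lemma \ref{mirror}, the group
$\widehat\Gamma_3=\langle\widehat\Gamma,\sigma_3\rangle$ is discrete and is an
amalgam over $\widehat P$. The fibration therefore extends to a homomorphism
$\widehat\Gamma_3\to\ZZ$ killing $\sigma_3$. Its kernel is generated by
$\Gamma$ and the $\widehat\Gamma$-conjugates of $\sigma_3$. As $\widehat P$
commutes with $\sigma_3$, this kernel is $\Gamma_3$. The Poincar\'e series of
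the lattice $\widehat\Gamma$ diverges at its critical exponent $2$, and
$\Lambda(\widehat\Gamma_3)$ contains $\sigma_3(\rs)\ne\rs$. Parts 2 and 3 of
Theorem \ref{exponent} give $\delta_0=\delta(\widehat\Gamma_3)>2$.

For the second claim, sort the letters $g$ of $\Gamma$ according to the unit
square $Q$ of the standard tiling of $\CC$ which contains $v_g$. Distinct
letters lie in distinct cosets of $\widehat P$. So Lemma \ref{cuspsum} shows
that the quantity $E$ of Lemma \ref{cover} is finite, and it does not depend on
$h$. The set $\sigma_hX_Q$ lies above height $h$, and its projection to $\CC$
lies within distance $1$ of $Q$. Hence
\[
D\le C_s\sum_{q\in\ZZ^2}(h^2+|q|^2)^{-s},
\]
which tends to $0$ as $h\to\infty$. For large $h$, the residual points thus
form a set of dimension at most $s$.

Since $E$ is finite, the balls $Z(g)$ of distinct letters accumulate only in
$\rs$. By Lemma \ref{strong}, applied to a constant sequence, all other limit
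points lie in countably many translates of $\rs$.
\end{proof}

Given $s\in(2,\delta_0)$, we fix $h\geq 3$ with $\dim\Lambda(\Gamma_h)\le s$.

\medskip\noindent{\bf Step 3:} By Theorem \ref{minsky}, the representations
$\alpha'\circ\psi^j$ converge to $\alpha$ up to conjugacy. They all take $c$ to
$p$, so the conjugating maps may be taken to be translations $T_j(z)=z+z_j$.
Set $y_j={\rm Im}\,z_j$. The limit sets of the conjugates lie below the lines
$y=y_j$ and approximate every point of $\rs$, so $y_j\to\infty$. Choose
$m(j)\to\infty$ so slowly that $y_{m(j)}/y_j\to0$.

Again by Theorem \ref{minsky}, $\alpha'$ is an algebraic limit of quasifuchsian
representations taking $c$ to $p$. Their limit sets converge to
$\Lambda(\alpha')$ by part 1 of Theorem \ref{three}. So these limit sets
eventually miss the segment $[0,1]$, and hence the whole real line. Their
intersections with $\CC$ are connected, and therefore eventually lie in
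$\{y<0\}$.

For each $j$, choose such a quasifuchsian representation $\alpha'_j$, so close
to $\alpha'$ that both of the sequences
\[
\alpha_j=T_j(\alpha_j'\circ\psi^j)T_j^{-1},\qquad
\beta_j=T_{m(j)}(\alpha_j'\circ\psi^{m(j)})T_{m(j)}^{-1}
\]
converge algebraically to $\alpha$. Then
$\Lambda(\alpha_j)\cap\CC\subset\{y<y_j\}$. Define
\[
H_j=\Big\{t\ge 3+(h-3)\,\frac{y_j-y}{y_j}\Big\}.
\]
These half-spaces are $p$-invariant and converge to $\{t\ge h\}$. For large
$j$, the half-space $H_j$ is at distance at least $2$ from
$\Lambda(\alpha_j)\cap\CC$, and misses the ball $V$ of radius $1/4$ about
$(0,3/2)$. We discard the remaining $j$.

Let $G=F*_{\langle c\rangle}(\langle c\rangle\times\ZZ/2)$. Extend $\alpha_j$ to
a representation $\rho_j$ of $G$ using the reflection in $\partial H_j$, and
extend $\alpha$ to $\rho$ using $\sigma_h$. Then $\rho_j\to\rho$ algebraically.
By Lemma \ref{mirror}, all these representations are discrete and faithful, the
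sequence is type-preserving, each $\rho_j$ is geometrically finite, and
$V\subset\Omega(\rho)$.

We check the hypotheses of Lemma \ref{strong} with $L=\rs$. Only (ii) needs
proof. Suppose that, along a subsequence, $g_j\in F$ are distinct letters and
the balls $Z_j(g_j)$ accumulate at a point outside $\rs$. After passing to a
further subsequence, their centers are bounded and their radii are bounded
below. If $(A_j,C_j)$ is the first column of the matrix $\alpha_j(g_j)$, these
centers and radii are $A_j/C_j$ and $|C_j|^{-2}$. So the matrices
\[
\alpha_j(g_jcg_j^{-1})=
\begin{pmatrix}1-A_jC_j&A_j^2\\-C_j^2&1+A_jC_j\end{pmatrix}
\]
are bounded. By parts 2 and 3 of Theorem \ref{three}, $g_jcg_j^{-1}$ is
constant along a subsequence. The centralizer of $c$ in $F$ is
$\langle c\rangle$, so the cosets $g_j\langle c\rangle$ are not distinct. This
is a contradiction.

Hence $\rho_j\to\rho$ strongly. Both $L$ and the residual points lie in
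$\Lambda(\rho)$, so the lemma also gives $\Lambda(\rho_j)\to\Lambda(\rho)$.

To estimate $\delta(\rho_j)$, conjugate $\rho_j(G)$ by the translation
$T_{m(j)}T_j^{-1}$. The result is generated by $\beta_j(F)$ and the reflection
in the plane
\[
t=3+(h-3)\,\frac{y_{m(j)}-y}{y_j}.
\]
These planes converge to $t=3$. With this new marking, the conjugated groups
thus converge algebraically to $\Gamma_3$. By (\ref{lsc}),
$\liminf\delta(\rho_j)\ge\delta_0$. On the other hand, $\rho(G)=\Gamma_h$, so
$\dim\Lambda(\rho)\le s$. Part 1 of Theorem \ref{exponent} supplies the
remaining relations in the statement.

Finally, restrict to the subgroup of $G$ which preserves orientation. It has
index two and is the double $F*_{\langle c\rangle}F\cong\pi$. The restriction
changes neither limit sets nor critical exponents, and the convergence remains
strong.
\end{proof}

We turn to the limit sets themselves.

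\begin{theorem}\label{limitsets}
There are a closed surface group $N$ and a real analytic family
$\rho_\theta\in\DD_4(N*\ZZ)$, $\theta\in\RR/\ZZ$, with the following
properties.
\begin{enumerate}
\item Each $\rho_\theta$ is purely loxodromic, and
$\Omega(\rho_\theta)\ne\emptyset$.
\item If $\theta_j\to\theta$, then $\rho_{\theta_j}\to\rho_\theta$ strongly.
\item If moreover $\theta$ is rational and every $\theta_j$ is irrational, then
$\Lambda(\rho_{\theta_j})$ does not converge to $\Lambda(\rho_\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{limitsets}]
In Step 1, we find a surface group which has no parabolics, although its limit
set has the shape of a rank one cusp at $\infty$. In Step 2, we combine it with
a loxodromic fixing $\infty$. In Step 3, we compute a slice of the resulting
limit set.

\medskip\noindent{\bf Step 1:} The surface group is a fiber of the following
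kind.

\begin{proposition}\label{fiber}
There is a torsion-free, geometrically finite group
$A\subset{\rm Isom}^+(\HH^4)$ in which the stabilizer $P$ of $\infty$ is
parabolic and infinite cyclic, and which contains a normal closed surface
subgroup $N$ without parabolics.
\end{proposition}

\begin{proof}
Let $e_1,\ldots,e_{12}\in\RR^{3,1}$ be the outward unit normals of the compact
right-angled dodecahedron, and let $W$ be its reflection group. For $i\ne i'$,
the product $\langle e_i,e_{i'}\rangle$ is $0$ if the faces are adjacent, and
is less than $-1$ otherwise. Let $-\mu$ be the largest non-zero product
$\langle e_1,e_i\rangle$ with $i\neq 1$. Take a unit vector $e_0\in\RR^{4,1}$
orthogonal to $\RR^{3,1}$, and replace $e_1$ by
\[
\mu^{-1}e_1+\sqrt{1-\mu^{-2}}\;e_0 .
\]
The same pairs of vectors are orthogonal as before. All other products are at
most $-1$, and at least one equals $-1$. The twelve half-spaces have a common
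interior point, namely any interior point of the dodecahedron. They therefore
define a right-angled polyhedron in $\HH^4$ whose reflection group is
isomorphic to $W$ (see Vinberg \cite{vinberg}). This action of $W$ is
geometrically finite, and two tangent walls give a parabolic. Since $W$ is word
hyperbolic, its parabolic subgroups are virtually cyclic.

Choose a parabolic $p_i$ from each of the finitely many cusps. Quasiconvex
subgroups of word hyperbolic right-angled Coxeter groups are virtual retracts
(Haglund \cite{haglund}). So there are finite index subgroups $W_i\ni p_i$ and
homomorphisms $\chi_i:W_i\to\ZZ$ with $\chi_i(p_i)\ne0$. The dodecahedral
orbifold has a finite cover which fibers over the circle (Thurston; see Agol
\cite{agol}). Hence there is a finite index normal subgroup $A$ of $W$,
contained in every $W_i$, which is the fundamental group of a closed,
orientable, fibered $3$-manifold.

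Each cusp subgroup of $A$ contains a power of some $wp_iw^{-1}$, and the class
$a\mapsto\chi_i(w^{-1}aw)$ does not vanish on it. So the classes in
$H^1(A;\RR)$ which vanish on some cusp subgroup form finitely many proper
subspaces. On the other hand, all rational classes near a fibered class are
fibered (see \cite{thurston}). Choose a fibration outside these subspaces, and
let $N$ be its fiber group. Conjugating a parabolic fixed point of $A$ to
$\infty$ completes the proof.
\end{proof}

The group $P$ translates along a line $\ell\subset\RR^3$. Since $N$ is normal,
$\Lambda(N)=\Lambda(A)$, so $\Lambda(N)-\{\infty\}$ is at finite Hausdorff
distance from $\ell$. Since $N\cap P$ is trivial, distinct elements of $N$ lie
in distinct cosets of $P$. Lemma \ref{cuspsum} thus shows that the numbers
$r_g$, for $g\in N-\{1\}$, are bounded, and that
\begin{equation}\label{shrink}
r_{g_i}\to0\quad\mbox{if the $g_i\in N$ are distinct and the $v_{g_i}$ are
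bounded.}
\end{equation}

\medskip\noindent{\bf Step 2:} For use in Section \ref{general}, we work in
$\RR^{2k+1}=\CC^k\times\RR$ for any $k\ge1$, with last coordinate $t$. The
present theorem is the case $k=1$.

Let $\ell_0$ be the real line through the origin spanned by
$(1,\ldots,1)\in\CC^k$. Extend $N$ to $S^{2k+1}$, and conjugate by a Euclidean
isometry so that $\ell=\ell_0\times\{1\}$. Then conjugate by a homothety
centered on $\ell$, with small ratio $\kappa$. This multiplies each $r_g$ by
$\kappa^2$. We may thus assume that $\Lambda(N)-\{\infty\}$ lies within
$1/100$ of $\ell$, and that $r_g\le1/100$ for all $g\in N-\{1\}$.

For $\theta\in(\RR/\ZZ)^k$, let $R_\theta$ multiply the coordinates of $\CC^k$
by $e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_k}$. Let $\rho_\theta$ be the
identity on $N$, and let it send the generator of $\ZZ$ to
\[
b(z,t)=(4R_\theta z,4t).
\]
Let $U$ be the closed $1/4$-neighborhood of $\ell$, and let $V$ be a ball of
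radius $1/100$ whose center is at distance $1/5$ from $\ell$. For
$g\in N-\{1\}$ and $m\ne0$, set
\[
Z(g)=\overline B(v_g,6r_g),\qquad Z(b^m)=b^mU\cup\{\infty\}.
\]

We claim that this is a ping-pong system. The balls $Z(g)$ lie within $7/100$
of $\ell$, so they lie in $U$ and miss $V$. Also $V\subset U$, and
$\dist(u_g,V)\ge1/6$, so $gV\subset Z(g)$. The tube $b^mU$ lies in the slab
$\frac34 4^m\le t\le\frac54 4^m$. For $m\ne0$, it therefore misses $V$ and
satisfies
\begin{equation}\label{far}
\dist(u_g,b^mU)\ge d_m,\qquad\mbox{where } d_m=\tfrac13\max\{1,4^m\}.
\end{equation}
By (\ref{formula}), $gZ(b^m)\subset Z(g)$. This proves (P1) and (P2). Moreover,
$gb^m$ has Lipschitz constant at most $9r_g4^{-|m|}<1/4$ on $U$, which proves
(P3).

As in Lemma \ref{mirror}, this contraction shows that elements not conjugate
into a factor are loxodromic. Both factors are purely loxodromic, so part 1 of
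the theorem holds.

Let $\Pi=\{t=0\}\cup\{\infty\}$. By (\ref{shrink}), the balls $Z(g)$ for
distinct $g$ accumulate only in $\Lambda(N)$. The slabs above do not depend on
$\theta$, and they accumulate only in $\Pi$. Lemma \ref{strong}, with
$L=\Lambda(N)\cup\Pi$, gives part 2.

\medskip\noindent{\bf Step 3:} Let $C_\theta\subset\Pi$ be the closure of the
union of the lines $R_\theta^m\ell_0$, $m\in\ZZ$. We claim that
\begin{equation}\label{slice}
\Lambda(\rho_\theta)\cap\Pi=C_\theta .
\end{equation}
Every translate of $V$ lies in some tube $b^mU$, $m\in\ZZ$, and these tubes
miss $\Pi$. They converge to $\infty$ as $m\to\infty$. The tube $b^mU$ lies
within distance $2\cdot4^m$ of $R_\theta^m\ell_0$, so as $m\to-\infty$ they
accumulate only in $C_\theta$. This gives one inclusion.

Conversely, let $R$ lie in the compact group
$\overline{\langle R_\theta\rangle}$, and choose $m_i\to-\infty$ with
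$R_\theta^{m_i}\to R$. Every point of $\ell_0$ is within a uniformly bounded
distance of $\Lambda(N)$. So the subsets $b^{m_i}\Lambda(N)$ of
$\Lambda(\rho_\theta)$ accumulate on all of $R\ell_0$. This proves
(\ref{slice}).

For $k=1$, the set $C_\theta$ is all of $\Pi$ when $\theta$ is irrational. When
$\theta$ is rational, it consists of finitely many lines and $\infty$. Part 3
follows.
\end{proof}

\section{Generalizations}\label{general}

Poincar\'e extension preserves limit sets, critical exponents, geometric
finiteness and strong convergence. So Theorems \ref{dimension} and
\ref{limitsets} hold in $\HH^n$ for every $n\ge4$. With more room for
rotations, the second construction shows that the semicontinuity theorem of
Bishop and Jones fails too.

\begin{theorem}\label{semicontinuity}
Let $n\ge6$ and $k=\lfloor n/2\rfloor-1$. There are a number $s<3$ and a
strongly continuous family of purely loxodromic representations
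$\rho_\theta\in\DD_n(N*\ZZ)$, $\theta\in(\RR/\ZZ)^k$, such that
\begin{enumerate}
\item $\dim\Lambda(\rho_\theta)\le s$ if $\theta$ has finite order;
\item $\dim\Lambda(\rho_\theta)=\lfloor n/2\rfloor$ if $\theta$ generates a
dense subgroup.
\end{enumerate}
In particular, Hausdorff dimension is nowhere continuous on this family, and is
not lower semicontinuous.
\end{theorem}

\begin{proof}
We use the family constructed above on $S^{2k+1}\subset S^{n-1}$. The group $A$
is geometrically finite and $\Lambda(A)\ne S^3$. So part 1 of Theorem
\ref{exponent} allows us to fix $s\in(2,3)$ with
$s>\delta(A)=\dim\Lambda(N)$.

Cut $\ell$ into unit segments, indexed by $Q\in\ZZ$, and sort the elements
$g\in N-\{1\}$ according to the segment containing the projection of $v_g$. We
estimate the quantities in Lemma \ref{cover}. Before the homothety of ratio
$\kappa$, the points $v_g$ of one class lie in $O(1/\kappa)$ unit cubes. Lemma
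\ref{cuspsum} therefore gives $E=O(\kappa^{2s-1})$.

For fixed $g$ and $m\ne0$, the sets $b^mX_Q$ have diameter at most
$2\cdot4^m$ and are spaced $4^m$ apart along the line $b^m\ell$. Together with
(\ref{far}), this shows that $\dist(u_g,b^mX_Q)$ is at least a universal
multiple of $d_m+4^m|Q-Q_0|$, for some $Q_0$. Hence
\[
D\le C_s\sum_{m\ne0}4^{m(s-1)}d_m^{1-2s}<\infty,
\]
and this bound depends on neither $\kappa$ nor $\theta$. Choose $\kappa$ so
small that $DE<1$. For every $\theta$, the residual points then form a set of
dimension at most $s$.

For the constant sequence $\rho_\theta$, Step 3 of the preceding proof shows
that Lemma \ref{strong} applies with $L=\Lambda(N)\cup C_\theta$. Combining
this with (\ref{slice}), we get
\[
\dim C_\theta\le\dim\Lambda(\rho_\theta)\le\max\{s,\dim C_\theta\}.
\]
If $\theta$ has finite order, then $\dim C_\theta=1$. If $\theta$ generates a
dense subgroup, then $C_\theta-\{\infty\}$ is the cone
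$|z_1|=\cdots=|z_k|$, which has dimension $k+1\ge3$. Both kinds of parameter
are dense in the torus.
\end{proof}

We do not know whether Hausdorff dimension is lower semicontinuous for $n=4$
and $n=5$. Nor do we know whether the limit sets of geometrically finite groups
must converge to the limit set of a strong limit; the groups in Theorem
\ref{limitsets} are geometrically infinite.

\end{document}
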